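\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\sio}{\sigma_{\mathrm{io}}}
\newcommand{\soi}{\sigma_{\mathrm{oi}}}
\newcommand{\dec}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\Gen}{Gen}

\title{A short proof of Conway's result for infinite trees}
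\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regular tree languages, infinite trees, factorization theory, IO and OI}

\begin{document}

\begin{abstract}
We consider the matching problem ``$\exists\sig:\sig_1\le\sig\le\sig_2\wedge\sio(L)\sse R$?'' for languages of finite and infinite trees. Here $R$, $\sig_1$, $\sig_2$ are regular, and $\sio$ is the inside-out extension of the substitution~$\sig$. Camino, Diekert, Dundua, Marin, and S\'enizergues proved that the problem is decidable whenever inclusion of $L$ in regular sets is decidable, and that its maximal solutions form a finite computable set of regular substitutions. We give a short proof of their theorem in full generality.

The idea is to postpone the substitution: the tree chosen at a position is attached to that position as an extra subtree. A single automaton reads these decorated trees, and only its set of states is needed to list the maximal solutions. The proof uses no profiles, tree algebras, alternating automata, or games. The only result it quotes is Rabin's theorem.
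\end{abstract}

\maketitle

\section*{Preamble}
Sections~\ref{sec:not} to~\ref{sec:main} contain the complete proof. The appendix is a by-product: it adapts the proof to outside-in substitutions, a case left open in~\cite{CDDMS22}.

\section{Introduction}\label{sec:intro}

\subsection{Historical background}
Let $L$ be a regular set of finite words over letters and variables, and let $R$ be a regular set of words over letters. Conway~\cite[Chapt.~6]{Con71} asked which languages can be substituted for the variables so that the image of $L$ is contained in~$R$. He found that there are finitely many maximal solutions, that they are regular, and that they can be computed. The usual argument today takes a congruence of finite index which recognizes $R$ and observes that a solution remains a solution when it is saturated under this congruence.

\subsection{Conway's result for trees}
In a tree, a variable of rank $r$ is replaced by a tree with \emph{holes} $1,\ldots,r$, and the holes receive the arguments of the variable. A hole may be missing or may occur many times, even infinitely often. Following Engelfriet and Schmidt~\cite{ES77}, a substitution is applied \emph{inside-out} if all copies of an argument receive the same value, and \emph{outside-in} if the copies are treated independently.

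Camino et al.~\cite{CDDMS22} extended Conway's result to inside-out substitutions on finite and infinite trees. They classify trees with holes by \emph{profiles}, which summarize the runs of a parity automaton. They show that equality of profiles is compatible with infinitely many nested substitutions, and they represent every profile by a finite tree over a larger alphabet. Finally they use alternating automata and parity games to show that the inverse image of $R$ is regular.

Blumensath~\cite[Sec.~5]{Blu23} gave a simplified account, which is the shortest earlier proof we know. It starts from a morphism that recognizes $R$ and maps into a finitary algebra of non-linear infinite trees. The existence of this morphism is quoted from~\cite{Blu20,Blu21}. The algebra of~\cite{Blu20} is again built from profiles of runs, and its associative law expresses the compatibility with nested substitutions. So both proofs rest on a congruence for trees with holes. The proof below does not need one.

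\subsection{Statement of the main results}
Theorem~\ref{thm:main} is the main theorem of~\cite{CDDMS22} (Thm.~6.3 there). Let $\cC$ be a class of tree languages for which inclusion in a regular language is decidable. Then so is the following problem.
\begin{itemize}
\item Input: A language $L\in\cC$, a regular language $R$, and regular substitutions $\sig_1,\sig_2$.
\item Question: Does some substitution $\sig$ satisfy $\sig_1\le\sig\le\sig_2$ and $\sio(L)\sse R$?
\end{itemize}
In addition, the maximal such $\sig$ are finite in number, regular, and computable. Corollary~\ref{cor:main} is the version in which all sets $\sig(x)$ must be nonempty.

\subsection{Roadmap to prove Theorem~\ref{thm:main}}
An element of $\sio(s)$ is obtained by choosing a tree $\gam(u)$ at every position $u$ of $s$ and composing the chosen trees. After composition, $\gam(u)$ lies in the interior of the result, possibly in infinitely many copies. This is why it is hard to exchange it for another tree. We therefore do not compose, but attach $\gam(u)$ to $u$ as an additional \emph{subtree}. Subtrees are easy to exchange: a nondeterministic automaton only cares from which states they are accepted.

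Proposition~\ref{prop:A} provides an automaton $A$ that accepts such a decorated tree exactly if its composition lies outside~$R$. Lemma~\ref{lem:Asig} shows that it then only matters which of the languages $L(A,q)$ meet~$\sig(x)$. Consequently, every maximal solution has the form
\[
\sig(x)=\sig_2(x)\sm\bigcup_{q\in N_x}L(A,q)
\]
for some sets $N_x$ of states, and it remains to try all of them.

The ingredients are classical. Writing substitution as a formal symbol, to be evaluated later, is the method of derived alphabets and the mapping YIELD, see~\cite{ES77}. Proposition~\ref{prop:A} is in essence a case of a theorem of Courcelle and Knapik~\cite{CK02}, and it also follows from the unfolding theorem of Courcelle and Walukiewicz~\cite{CW98}. We prove it directly. For this we need Lemma~\ref{lem:wit}, a well-known consequence of positional determinacy~\cite{EJ91,Mos91}, which we prove by the signature argument of~\cite{SE89,EJ91,Wal01}. The final saturation step follows the pattern of~\cite{Con71,CDDMS22,Blu23}. Our contribution is the observation that, on decorated trees, the states of an ordinary automaton can take the place of the congruence.

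\section{Notation and preliminaries}\label{sec:not}
We write $[r]=\{1,\ldots,r\}$. For a finite ranked alphabet $\Delta$, the set of finite and infinite trees over $\Delta$ is $T(\Delta)$. A tree $t$ has a set of positions $\Pos(t)$ with root~$\eps$. A position $u$ has the label $t(u)$ and the children $u.1,\ldots,u.\rk(t(u))$. The subtree at $u$ is~$t|_u$.

We fix finite ranked alphabets $\Sig$ of \emph{function symbols} and $\cX$ of \emph{variables}, which may overlap. The \emph{holes} are new symbols of rank zero forming a set $H=[r_{\max}]$, where $r_{\max}$ bounds the ranks in $\Sig\cup\cX$. A further new symbol $\bot$ of rank zero stands for ``undefined''. By $t[j\leftarrow t_j]$ we mean the tree $t$ in which, for each hole $j$, all leaves labeled $j$ are replaced by~$t_j$.

\subsection{Substitutions}
A \emph{substitution} $\sig$ assigns to every $x\in\cX$ a set $\sig(x)\sse T(\Sig\cup[\rk(x)])\sm H$. It is \emph{regular} if all these sets are regular. We write $\sig\le\sig'$ if $\sig(x)\sse\sig'(x)$ for all $x\in\cX$. For $f\in\Sig\sm\cX$ we always put $\sig(f)=\{f(1,\ldots,\rk(f))\}$. For $x\in\Sig\cup\cX$ let
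\[
\sig_\bot(x)=\sig(x)\ \text{ if }\sig(x)\ne\es,\qquad \sig_\bot(x)=\{\bot\}\ \text{ otherwise.}
\]

\subsection{Choice functions and the definition of $\sio$}
A \emph{choice function} $\gam$ for $s\in T(\Sig\cup\cX)$ assigns to every $u\in\Pos(s)$ either $\bot$ or a tree in $T(\Sig\cup[\rk(s(u))])\sm H$. Consider the equations
\begin{equation}\label{eq:system}
t_u=\gam(u)[j\leftarrow t_{u.j}]\qquad(u\in\Pos(s)).
\end{equation}
No $\gam(u)$ is a hole, so expanding the equations $n$ times determines the first $n$ levels of every~$t_u$. Hence they have exactly one solution in $T(\Sig\cup\{\bot\})$, the limit of the expansions. We put $\gam_\infty(s)=t_\eps$.

\begin{defi}\label{def:sio}
Let $\Gamma(\sig,s)$ be the set of choice functions with $\gam(u)\in\sig_\bot(s(u))$ for all $u\in\Pos(s)$. Then
\[
\sio(s)=\{\gam_\infty(s)\mid\gam\in\Gamma(\sig,s)\}\cap T(\Sig),\qquad \sio(L)=\bigcup_{s\in L}\sio(s).
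\]
\end{defi}

This is~\cite[Def.~2.2]{CDDMS22}. There, every tree containing $\bot$ is first identified with $\bot$ and then discarded, which gives the same set.

\section{Regular tree languages}\label{sec:reg}

\subsection{Nondeterministic automata with parity acceptance}
A \emph{parity automaton} $A=(Q,\Delta,\delta,\chi)$ consists of a set $Q$ of states, a coloring $\chi:Q\to[m]$ for some $m$, and a set $\delta$ of transitions $(p,f,p_1,\ldots,p_r)$ with $f\in\Delta$ and $r=\rk(f)$. We call $p$ the \emph{source} and $p_1,\ldots,p_r$ the \emph{targets} of the transition. A \emph{run} on $t$ is a map $\rho:\Pos(t)\to Q$ such that $(\rho(u),t(u),\rho(u.1),\ldots,\rho(u.r))\in\delta$ at every position $u$, leaves included. An infinite sequence of states satisfies the \emph{parity condition} if the least color that occurs infinitely often is even. A run is \emph{accepting} if all its infinite branches satisfy this condition. The set of trees having an accepting run with $\rho(\eps)=p$ is denoted by $L(A,p)$.

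If $Q$ is finite, then $A$ is a \emph{parity-NTA} and the languages $L(A,p)$ are called \emph{regular}. Monadic second-order logic (MSO) speaks about a tree through its child relations and labels, and it quantifies over positions and sets of positions. We use Rabin's theorem in its standard form for parity acceptance, see~\cite{Tho97,GTW02}.

\begin{thm}[\cite{Rab69}]\label{thm:rabin}
A subset of $T(\Delta)$ is regular if and only if it is MSO-definable, and both translations are effective. Emptiness of regular languages is decidable.
\end{thm}

In particular, Boolean operations on regular languages are effective, and inclusion between them is decidable.

\subsection{Witnesses for nonemptiness}
Let $W$ be a set of transitions of a parity automaton. Write $p\to_W p'$ if some transition in $W$ has source $p$ and has $p'$ among its targets. We call $W$ a \emph{witness} for a state $p_0$ if the following holds.
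\begin{itemize}
\item[(W1)] The state $p_0$, and every target of a transition in $W$, is the source of a transition in $W$.
\item[(W2)] Every infinite $\to_W$-path satisfies the parity condition.
\end{itemize}

\begin{lem}\label{lem:wit}
Let $M$ be a parity automaton, possibly with infinitely many states. Then $L(M,p_0)\ne\es$ if and only if $p_0$ has a witness. The witness can be chosen with at most one transition for each source.
\end{lem}

\begin{proof}
Given a witness, (W1) allows us to build a tree and a run top-down from $p_0$, using transitions in $W$ only. The run is accepting by~(W2).

Conversely, let $\rho$ be an accepting run with $\rho(\eps)=p_0$. For an odd color $c$, write $v\succ_c v'$ if $v$ is a proper ancestor of $v'$ and $c$ is the least color on the path from $v$ to the parent of~$v'$. An infinite chain $v_1\succ_c v_2\succ_c\cdots$ would lie on a branch violating the parity condition. Hence we can define ordinals by $\alpha_c(v)=\sup\{\alpha_c(v')+1\mid v\succ_c v'\}$. If $v'$ is a child of $v$, then
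\begin{equation}\label{eq:rank}
\begin{aligned}
\chi(\rho(v))\ge c&\implies\alpha_c(v)\ge\alpha_c(v'),\\
\chi(\rho(v))=c&\implies\alpha_c(v)>\alpha_c(v').
\end{aligned}
\end{equation}
Indeed, in the first case $v'\succ_c v''$ implies $v\succ_c v''$, and in the second case $v\succ_c v'$.

For every state $p$ occurring in $\rho$, choose a position $v_p$ with $\rho(v_p)=p$ for which the tuple $(\alpha_1(v_p),\alpha_3(v_p),\ldots)$, indexed by the odd colors, is lexicographically least. Let $W$ consist of the transitions that $\rho$ uses at the positions~$v_p$. It has at most one transition for each source, and (W1) holds.

For (W2), fix an odd color $c$ and put $\beta(v)=(\alpha_1(v),\alpha_3(v),\ldots,\alpha_c(v))$. Let $p\to_W p'$ with $\chi(p)\ge c$. Then $p'=\rho(v')$ for a child $v'$ of $v_p$. By~\eqref{eq:rank} and the choice of $v_{p'}$ we have, lexicographically,
\[
\beta(v_p)\ge\beta(v')\ge\beta(v_{p'}),
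\]
and the first inequality is strict if $\chi(p)=c$. Suppose $c$ were the least color occurring infinitely often on a $\to_W$-path. Along a suffix of this path, $\beta(v_p)$ would never increase and would decrease infinitely often. This is impossible in a well-order.
\end{proof}

\section{Decorated trees}\label{sec:dec}
For each $x\in\Sig\cup\cX$ we take a new symbol $\overline x$ of rank $\rk(x)+1$, whose children are numbered $0,1,\ldots,\rk(x)$. Let $\Omega$ consist of these symbols together with $\Sig\cup H\cup\{\bot\}$.

\begin{defi}
Let $\gam$ be a choice function for $s$. The \emph{decorated tree} $\dec{s,\gam}\in T(\Omega)$ has the label $\overline{s(u)}$ at every $u\in\Pos(s)$, and its subtree at $u.0$ is $\gam(u)$. We call this subtree the \emph{side tree} of $u$.
\end{defi}

For example, let $s=x(z)$, $\gam(\eps)=f(1,1)$, and $\gam(1)=a$. Then $\dec{s,\gam}=\overline x(f(1,1),\overline z(a))$, whereas $\gam_\infty(s)=f(a,a)$. In a decorated tree the holes are ordinary leaf labels, and nothing has been copied or erased.

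\subsection{An automaton for decorated trees}

\begin{prop}\label{prop:A}
Given a regular language $R\sse T(\Sig)$, one can construct a parity-NTA $A=(Q,\Omega,\delta,\chi)$ and a state $q_0$ such that for every $s\in T(\Sig\cup\cX)$ and every choice function $\gam$ for $s$,
\[
\dec{s,\gam}\in L(A,q_0)\iff\gam_\infty(s)\in T(\Sig)\sm R .
\]
\end{prop}

\begin{proof}
Let $B=(P,\Sig,\delta_B,\chi_B)$ be a parity-NTA with $L(B,p_0)=T(\Sig)\sm R$. By Theorem~\ref{thm:rabin} it suffices to write an MSO sentence, depending on $B$ only, which holds in $d=\dec{s,\gam}$ exactly if $\gam_\infty(s)\in L(B,p_0)$.

Let $V$ be the set of positions in side trees of $d$ whose label is not a hole. It contains $u.0$ for every $u\in\Pos(s)$. For $w=u.0.v\in V$ and $i\in[\rk(d(w))]$, define an element of $V$ by
\[
\nxt_i(w)=\begin{cases}w.i&\text{if }d(w.i)\notin H,\\ u.j.0&\text{if }d(w.i)=j\in H.\end{cases}
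\]
Put $\val(u.0.v)=(\gam(u)|_v)[j\leftarrow t_{u.j}]$, with the trees $t_{u.j}$ from~\eqref{eq:system}. Then $\val(u.0)=t_u$. Therefore $\val(w)$ has the root label $d(w)$, and its $i$-th immediate subtree is $\val(\nxt_i(w))$. In other words, $\gam_\infty(s)=\val(0)$ is the unfolding of the graph $(V,\nxt_1,\nxt_2,\ldots)$ from the vertex~$0$.

Let $M$ be the product of this graph with $B$. Its states are the pairs $(w,p)\in V\times P$, colored by $\chi_B(p)$. Its transitions are
\[
\big((w,p),f,(\nxt_1(w),p_1),\ldots,(\nxt_r(w),p_r)\big)
\]
for $d(w)=f$ and $(p,f,p_1,\ldots,p_r)\in\delta_B$. In a run of $M$ from $(0,p_0)$ the first components are forced, and they force the input tree to be $\gam_\infty(s)$. The second components form a run of $B$ on $\gam_\infty(s)$ from $p_0$, and every such run of $B$ arises in this way. (If $\gam_\infty(s)$ contains $\bot$, then neither automaton has a run.) By Lemma~\ref{lem:wit},
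\[
\gam_\infty(s)\in L(B,p_0)\iff(0,p_0)\text{ has a witness in }M.
\]

The right-hand side is an MSO property of $d$. The set $V$ and the maps $\nxt_i$ are definable, because $u$ is the last ancestor of $u.0.v$ with an overlined label. A set of states of $M$ is coded by $|P|$ sets of positions. A set $W$ of transitions is coded by $|\delta_B|$ sets of positions: for each transition of $B$, the set of those $w$ at which it is used. So we can quantify over $W$, and we can express $\to_W$ and~(W1).

Condition (W2) fails if and only if, for some odd color $c$, there is a nonempty set $Z$ of states of colors $\ge c$ such that from every state in $Z$ a $\to_W$-path of positive length inside $Z$ leads to a state of color~$c$. For one direction take the states on a suitable suffix of a violating path, and for the other concatenate the finite paths. As reachability is MSO-definable, so is~(W2).
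\end{proof}

\subsection{Automata for the inverse image of $R$}
We keep $R$, $A$, and $q_0$ as in Proposition~\ref{prop:A}. For an arbitrary substitution $\sig$ and $x\in\Sig\cup\cX$ let
\[
Q_\sig(x)=\{q\in Q\mid\sig_\bot(x)\cap L(A,q)\ne\es\}.
\]
Let $A_\sig$ be the parity-NTA over $\Sig\cup\cX$ with the states and colors of $A$ in which $(p,x,p_1,\ldots,p_r)$ is a transition if and only if
\begin{equation}\label{eq:Asig}
(p,\overline x,q,p_1,\ldots,p_r)\in\delta\quad\text{for some }q\in Q_\sig(x).
\end{equation}

\begin{lem}\label{lem:Asig}
We have $L(A_\sig,q_0)=\{s\in T(\Sig\cup\cX)\mid\sio(s)\not\sse R\}$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:A}, we have $\sio(s)\not\sse R$ if and only if $\dec{s,\gam}\in L(A,q_0)$ for some $\gam\in\Gamma(\sig,s)$. An infinite branch of $\dec{s,\gam}$ either stays in $\Pos(s)$ or enters one side tree and remains there. The parity condition ignores finite prefixes. Hence $\dec{s,\gam}\in L(A,q_0)$ if and only if there are $\rho:\Pos(s)\to Q$ and states $q_u$, for $u\in\Pos(s)$, such that
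\begin{enumerate}
\item $\rho(\eps)=q_0$, and $\rho$ satisfies the parity condition on all infinite branches of $s$,
\item $(\rho(u),\overline{s(u)},q_u,\rho(u.1),\ldots,\rho(u.\rk(s(u))))\in\delta$ for all $u$,
\item $\gam(u)\in L(A,q_u)$ for all $u$.
\end{enumerate}
Only (3) mentions $\gam$, and the trees $\gam(u)\in\sig_\bot(s(u))$ are chosen independently of each other. So some $\gam\in\Gamma(\sig,s)$ satisfies (3) if and only if $q_u\in Q_\sig(s(u))$ for all~$u$. The existence of such states $q_u$ with (1) and (2) says precisely that $\rho$ is an accepting run of $A_\sig$ on $s$ from~$q_0$.
\end{proof}

\section{Main results: inclusion into regular sets}\label{sec:main}

\begin{defi}[\cite{CDDMS22}]
Let $\cC$ provide, for every finite ranked alphabet $\Delta$, a family $\cC(\Delta)$ of effectively presented subsets of $T(\Delta)$. We say that $\cC$ has the property \emph{INREG} if $L\sse K$ can be decided for $L\in\cC(\Delta)$ and regular $K\sse T(\Delta)$.
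\end{defi}

\begin{thm}\label{thm:main}
Let $\cC$ have the property INREG. Suppose we are given $L\in\cC(\Sig\cup\cX)$, a regular language $R\sse T(\Sig)$, and regular substitutions $\sig_1,\sig_2$. Call a substitution $\sig$ a \emph{solution} if $\sig_1\le\sig\le\sig_2$ and $\sio(L)\sse R$.
\begin{enumerate}
\item It is decidable whether a solution exists.
\item Every solution lies below a maximal one. There are finitely many maximal solutions, all of them are regular, and they can be computed.
\end{enumerate}
\end{thm}

\begin{proof}
Construct $A$ and $q_0$ by Proposition~\ref{prop:A}. By Lemma~\ref{lem:Asig}, every substitution $\sig$ satisfies
\begin{equation}\label{eq:test}
\sio(L)\sse R\iff L\sse T(\Sig\cup\cX)\sm L(A_\sig,q_0).
\end{equation}
For each family $N=(N_x)_{x\in\cX}$ of subsets of $Q$, define a \emph{candidate} $\sig^N$ by
\[
\sig^N(x)=\sig_2(x)\sm\bigcup_{q\in N_x}L(A,q).
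\]
The candidates form a finite computable list of regular substitutions below~$\sig_2$.

We claim that every solution $\sig$ lies below a candidate which is a solution. Put $N_x=Q\sm Q_\sig(x)$ and $\tau=\sig^N$. The set $\sig(x)$ is contained in $\sig_2(x)$ and misses $L(A,q)$ for all $q\in N_x$. Thus $\sig_1\le\sig\le\tau\le\sig_2$. Moreover, $Q_\tau(x)\sse Q_\sig(x)$ for all~$x$. For a variable with $\tau(x)\ne\es$ this holds by the definition of $\tau$. In the remaining cases, where $\tau(x)=\es$ or $x\in\Sig\sm\cX$, we have $\tau(x)=\sig(x)$. By~\eqref{eq:Asig}, every transition of $A_\tau$ is a transition of $A_\sig$, so $L(A_\tau,q_0)\sse L(A_\sig,q_0)$. By~\eqref{eq:test}, $\tau$ is a solution, and the claim is proved.

We can decide whether a given candidate $\tau$ is a solution. The condition $\sig_1\le\tau$ consists of inclusions between regular languages. Emptiness tests yield the sets $Q_\tau(x)$ and hence $A_\tau$. Then~\eqref{eq:test} is decided by INREG.

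So we can compute the set $S$ of candidates that are solutions. By the claim, a solution exists if and only if $S\ne\es$, and the maximal solutions are exactly the maximal elements of $S$. They can be selected because $\le$ is decidable on the finite set $S$, and every solution lies below one of them.
\end{proof}

\begin{cor}\label{cor:main}
Let $\cC$, $L$, and $R$ be as in Theorem~\ref{thm:main}. One can decide whether some substitution satisfies $\sio(L)\sse R$ and $\sig(x)\ne\es$ for all $x\in\cX$. The maximal such substitutions form a finite computable set of regular substitutions.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\sig_1(x)=\es$ and $\sig_2(x)=T(\Sig\cup[\rk(x)])\sm H$. Enlarging a substitution preserves nonemptiness of its values. It therefore suffices to keep those maximal solutions which have no empty value.
\end{proof}

\begin{rem}
The candidates do not depend on $L$, and INREG was used only to test them. Hence for an arbitrary set $L$ there are at most $2^{|Q|\cdot|\cX|}$ maximal solutions, and all are regular.
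\end{rem}

\section{Conclusion and open problems}
Once the chosen trees are kept as subtrees, Conway's result for infinite trees follows from one MSO sentence and from the fact that a nondeterministic automaton treats disjoint subtrees independently. We obtained the automaton $A$ from logic and made no attempt to optimize its size, so we say nothing about the exact complexity of the problem. The equality problem ``$\exists\sig:\sio(L)=R$?'' from~\cite{CDDMS22} is not settled here either. Lemma~\ref{lem:Asig} describes inverse images, and it gives no way to test $R\sse\sio(L)$.

\begin{thebibliography}{CDD{\etalchar{+}}22}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Blu20]{Blu20} A.~Blumensath. Regular tree algebras. \emph{Log. Methods Comput. Sci.}, 16(1):16:1--16:25, 2020.

\bibitem[Blu21]{Blu21} A.~Blumensath. Algebraic language theory for Eilenberg--Moore algebras. \emph{Log. Methods Comput. Sci.}, 17(2), 2021.

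\bibitem[Blu23]{Blu23} A.~Blumensath. The power-set construction for tree algebras. \emph{Log. Methods Comput. Sci.}, 19(4):9:1--9:47, 2023.

\bibitem[CDDMS22]{CDDMS22} C.~Camino, V.~Diekert, B.~Dundua, M.~Marin, and G.~S\'enizergues. Regular matching problems for infinite trees. \emph{Log. Methods Comput. Sci.}, 18(1):25:1--25:38, 2022.

\bibitem[CK02]{CK02} B.~Courcelle and T.~Knapik. The evaluation of first-order substitution is monadic second-order compatible. \emph{Theoret. Comput. Sci.}, 281:177--206, 2002.

\bibitem[Con71]{Con71} J.~H. Conway. \emph{Regular Algebra and Finite Machines}. Chapman and Hall, 1971.

\bibitem[CW98]{CW98} B.~Courcelle and I.~Walukiewicz. Monadic second-order logic, graph coverings and unfoldings of transition systems. \emph{Ann. Pure Appl. Logic}, 92:35--62, 1998.

\bibitem[EJ91]{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{Proc. 32nd FOCS}, pages 368--377, 1991.

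\bibitem[ES77]{ES77} J.~Engelfriet and E.~M. Schmidt. IO and OI, parts I and II. \emph{J. Comput. System Sci.}, 15:328--353, 1977, and 16:67--99, 1978.

\bibitem[GTW02]{GTW02} E.~Gr\"adel, W.~Thomas, and T.~Wilke, editors. \emph{Automata, Logics, and Infinite Games}. LNCS 2500, Springer, 2002.

\bibitem[Mos91]{Mos91} A.~W. Mostowski. Games with forbidden positions. Technical Report 78, University of Gda\'nsk, 1991.

\bibitem[Rab69]{Rab69} M.~O. Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem[SE89]{SE89} R.~S. Streett and E.~A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. \emph{Inform. and Comput.}, 81:249--264, 1989.

\bibitem[Tho97]{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

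\bibitem[Wal01]{Wal01} I.~Walukiewicz. Pushdown processes: games and model-checking. \emph{Inform. and Comput.}, 164:234--263, 2001.

\end{thebibliography}

\appendix
\section{Additional material: the outside-in extension}
Let $s\in T(\Sig\cup\cX)$, and let $F$ assign to every $u\in\Pos(s)$ a family $F_u$ of trees in $T(\Sig\cup[\rk(s(u))])\sm H$. We regard the positions of $s$ as nonterminals and start from~$\eps$. An occurrence of $u$ is rewritten to some $t\in F_u$, where each leaf labeled $j$ becomes an occurrence of~$u.j$. All occurrences are eventually rewritten, independently of each other. A derivation fails if it meets an occurrence of $u$ with $F_u=\es$. Let $\Gen(F)\sse T(\Sig)$ be the set of results, which is monotone in~$F$. The outside-in image $\soi(s)$ of~\cite[Sec.~A.3]{CDDMS22} is $\Gen(F)$ for $F_u=\sig(s(u))$.

\begin{thm}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} remain true with $\soi$ in place of~$\sio$.
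\end{thm}

\begin{proof}
Let $B$ be as in the proof of Proposition~\ref{prop:A}, and let $n=|P|$. We show that $n$ side trees per position are enough.

For $t\in F_u$ and $v\in\Pos(t)$, let $[u,t,v]$ denote $u$ if $v=\eps$, the position $u.j$ if $t(v)=j\in H$, and the triple $(u,t,v)$ otherwise. If a tree occurs repeatedly in the family $F_u$, its copies get separate triples. The automaton $M_F$ has the states $(y,p)$, colored by $\chi_B(p)$, where $y$ is a position of $s$ or such a triple, and $p\in P$. Its transitions are
\[
\big(([u,t,v],p),f,([u,t,v.1],p_1),\ldots,([u,t,v.r],p_r)\big)
\]
for $t(v)=f$ and $(p,f,p_1,\ldots,p_r)\in\delta_B$. The first components of a run record a derivation, and the second components record a run of $B$ on its result. Hence $L(M_F,(\eps,p_0))=\Gen(F)\sm R$.

Suppose this set is nonempty. By Lemma~\ref{lem:wit} there is a witness $W$ with at most one transition for each source. For each transition in $W$ with a source of the form $(u,p)$, pick a member of $F_u$ from which it comes. This gives subfamilies $F'_u$ with at most $n$ members each. The accepting run built top-down from $W$ reaches a triple $(u,t,v)$ only after a transition with a source $(u,p)$ that has a triple $(u,t,i)$ in a target. That transition determines $t$, so $t\in F'_u$. Thus the run is a run of $M_{F'}$, and $\Gen(F')\not\sse R$.

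For choice functions $\gam_1,\ldots,\gam_n$, let $F(\gam_1,\ldots,\gam_n)$ assign to $u$ the family of those $\gam_k(u)$ which differ from~$\bot$. By the previous paragraph and monotonicity,
\[
\soi(s)\not\sse R\iff\exists\,\gam_1,\ldots,\gam_n\in\Gamma(\sig,s):\ \Gen(F(\gam_1,\ldots,\gam_n))\not\sse R .
\]

Now give $\overline x$ the rank $\rk(x)+n$, and attach to every $u$ the side trees $\gam_1(u),\ldots,\gam_n(u)$. For $F=F(\gam_1,\ldots,\gam_n)$, a state of $M_F$ is a position of the decorated tree together with an element of~$P$. A transition is given by a $\Sig$-labeled position in a side tree together with an element of $\delta_B$, and its source and targets are MSO-definable. As in Proposition~\ref{prop:A}, the existence of a witness is therefore an MSO property. We obtain a parity-NTA $A$ and a state $q_0$ from which the decorated tree is accepted if and only if $\Gen(F)\not\sse R$.

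Define $Q_\sig(x)$ as before. Let $(p,x,p_1,\ldots,p_r)$ be a transition of $A_\sig$ if
\[
(p,\overline x,q_1,\ldots,q_n,p_1,\ldots,p_r)\in\delta\quad\text{for some }q_1,\ldots,q_n\in Q_\sig(x).
\]
All side trees are chosen independently, so the proof of Lemma~\ref{lem:Asig} gives $L(A_\sig,q_0)=\{s\mid\soi(s)\not\sse R\}$. Section~\ref{sec:main} uses only this equation and the fact that the transitions of $A_\sig$ depend effectively and monotonically on the sets $Q_\sig(x)$. Its proofs therefore apply unchanged.
\end{proof}

\end{document}
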